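\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\oD}{\mathsf{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{The static post-Newtonian potential and Weyl rods}
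\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The static potential of point masses in general relativity is a series of dimensionally regularized Feynman integrals. We sum this series in exact harmonic gauge for any number of collinear masses. Up to a Legendre transform the result is the Newtonian energy of uniform rods. For two bodies this gives a closed formula at all post-Newtonian orders and for all mass ratios, and it answers a question of Z.~Liu and Y.~Zhang. For an arbitrary gauge parameter we prove that all poles cancel and that all coefficients are rational. The results include gravity with massless scalar fields.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The static potential}
In post-Newtonian theory the interaction of compact bodies is calculated from Feynman diagrams with point sources \cite{GR}. The divergences at the sources are treated by dimensional regularization \cite{DJS}, \cite{BDE}. The static potential is the contribution of sources at rest.

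Let $d=3+\ep$ be the dimension of space and $n=d-2$. A static metric can be written as $-\ee^{2\phi}(\dd x^0)^2+\ee^{-2\phi/n}\gamma_{ij}\dd x^i\dd x^j$ \cite{KS}. The static potential $V$ of masses $m_A$ at fixed points $p_A$ is the stationary value of
\begin{equation}\label{energy}
\frac{1}{16\pi G}\int\dd^dx\sqrt\gamma\left(\frac{n+1}{n}|\nabla\phi|^2-\gamma^{ij}R_{ij}+\frac{|\Gamma|^2}{2\lambda}\right)+\sum_Am_A\bigl(\ee^{\phi(p_A)}-1\bigr),
\end{equation}
expanded in Newton's constant $G$. Here $R_{ij}$ is the Ricci tensor of $\gamma$, and $\Gamma^i=\gamma^{jk}\Gamma^i_{jk}$ vanishes in harmonic coordinates. Because masses at rest violate their equations of motion, $V$ depends on the gauge parameter $\lambda$. Most loop calculations use $\lambda=1$. The case $\lambda=0$, where $\Gamma^i=0$ is imposed by a Lagrange multiplier, is the exact harmonic gauge.

For two masses at distance $R$ in three dimensions one writes
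\begin{equation}\label{cdef}
V=\frac RG\sum_{p,q\geq1}c_{pq}\,\mu_1^p\mu_2^q,\qquad\mu_A=\frac{Gm_A}{R}.
\end{equation}
The coefficient $c_{pq}$ involves integrals with up to $p+q-2$ loops. Newton's law is $c_{11}=-1$, the term $c_{21}=1/2$ is contained in \cite{EIH}, and the gauge parameter enters with $c_{22}=-1-2\lambda$.

For $\lambda=1$ the potential was calculated at order $G^5$ in \cite{FMSS}, \cite{DJ}, at order $G^6$ in \cite{FMSST}, \cite{BMM}, and at orders $G^7$ and $G^8$ in \cite{B6}, \cite{B7}. Single diagrams have poles in $\ep$ and transcendental values, but the sums were always finite and rational. Z.~Liu and Yuan \cite{LY} reached $G^{12}$. They also summed the terms with $q=2$, the first self-force order (see also \cite{M1}). The terms with $q=3$ were summed by Z.~Liu and Y.~Zhang \cite{LZ} and by Monteiro \cite{M2}. J.~Liu, Ma, Wang and J.-J.~Zhang \cite{LMWZ} matched local solutions in Weyl coordinates and reached $G^{36}$. Their construction gives rational coefficients at all orders for $\lambda=1$, under continuation and boundary assumptions stated there.

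To our knowledge the full double series (\ref{cdef}) has not been summed in closed form for any value of $\lambda$. In this article we do this for $\lambda=0$.

\subsection{Linear sources}
As in \cite{B7}, \cite{LY} we replace the last sum in (\ref{energy}) by $\sum_AJ_A\phi(p_A)$ and denote the stationary value by $W$. The potential is recovered as the stationary value with respect to the $J_A$ of
\begin{equation}\label{legendre}
W+\sum_A\bigl(J_A-m_A-J_A\ln(J_A/m_A)\bigr).
\end{equation}
We allow any number $N$ of sources on a line, at positions $z_1<\ldots<z_N$. We also allow $\phi$ and the $J_A\neq0$ to take values in a Euclidean vector space. General relativity is the case of one component. Further components are massless scalar fields.

\subsection{Rods}
In Weyl's coordinates \cite{Weyl} the Schwarzschild field $\phi$ is the Newtonian potential of a uniform rod of length $2Gm$. Several rods give the solutions of \cite{BW}, \cite{IK}, in which conical singularities keep the bodies apart. Liu and Zhang found that for $\lambda=0$ the energy $W$ agrees with the energy of two rods up to the third power of $J_2$. They asked whether this remains true at the next order \cite{LZ}. We prove that it is true at all orders.

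\begin{thm}\label{rodthm}
In exact harmonic gauge the limit $d\to3$ of $W$ exists at every order in $G$. It is the Taylor series of
\begin{equation}\label{rods}
-\frac G4\sum_{A<B}J_A\cdot J_B\int_{-1}^1\!\int_{-1}^1\frac{\dd s\,\dd s'}{z_B-z_A+G|J_B|s'-G|J_A|s}.
\end{equation}
\end{thm}

\begin{cor}\label{twobody}
In exact harmonic gauge the static potential of two masses in general relativity is
\begin{equation}\label{Vclosed}
V=\frac RG\left(a_1+a_2-\mu_1-\mu_2+\frac14\ln\frac{1-a_-^2}{1-a_+^2}\right),
\end{equation}
where $a_\pm=a_1\pm a_2$ and the algebraic series $a_A=\mu_A+\ldots$ solve
\begin{equation}\label{mua}
\mu_1=a_1\left(\frac{(1+a_2)^2-a_1^2}{(1-a_2)^2-a_1^2}\right)^{1/4},\qquad
\mu_2=a_2\left(\frac{(1+a_1)^2-a_2^2}{(1-a_1)^2-a_2^2}\right)^{1/4}.
\end{equation}
The number $c_{pq}$ is the coefficient of $a_1^{p-1}a_2^{q-1}$ in
\begin{equation}\label{cclosed}
-\frac1{2pq}\left(\frac1{1-a_+^2}+\frac1{1-a_-^2}\right)\left(\frac{1-a_+}{1+a_+}\right)^{(p+q)/4}\left(\frac{1+a_-}{1-a_-}\right)^{(p-q)/4}.
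\end{equation}
\end{cor}

\subsection{General gauges}
For $\lambda=1$ integrals over products of elliptic integrals appear already at $q=3$ \cite{LZ}. We have no closed formula for $\lambda\neq0$, but we obtain the following statement.

\begin{thm}\label{ratthm}
For every $\lambda$ the coefficients of $W$ are free of poles at $d=3$. Their values are polynomials with rational coefficients in $\lambda$, the components of the $J_A$, the $z_A$, and the $(z_B-z_A)^{-1}$. In particular $c_{pq}\in\QQ[\lambda]$.
\end{thm}

For two masses and $\lambda=1$ this is the conclusion of \cite{LMWZ}. Our proof uses their matching scheme. We derive the analytic properties which the scheme requires from the $d$-dimensional Feynman rules.

In scalar-tensor gravity the attraction can be balanced by a scalar force. The balance was found to persist through $G^{12}$ in \cite{ST}, where the question for all orders is left open.

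\begin{cor}\label{balance}
If $J_A\cdot J_B=0$ for all $A\neq B$ then $W=0$ at $d=3$, to all orders and for every $\lambda$.
\end{cor}

\subsection{Moments}
One cannot prove theorem \ref{rodthm} by solving the three-dimensional equations alone. The nonlinear terms can give a point source higher multipole moments. In dimensional regularization such a moment is a quotient of two terms which both vanish at $d=3$, so it depends on the field equations at first order in $\ep$.

We construct the fields in $d$ dimensions in \S\ref{fields}. Near a source they are polynomials in $t=r^{-\ep}$, where $r$ is the distance to the source. In \S\ref{near} we choose coordinates in which one can set $\ep=0$ while keeping $t$ as a variable. The moments then obey a differential equation in $t$ whose right hand side is a residue (theorem \ref{momentthm}), and its solution is a rod. The local results are combined in \S\ref{potential}. The algebraic solutions of \S\ref{three} are needed only for $\lambda\neq0$.

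\section{Dimensionally regularized fields}\label{fields}
All fields are formal power series in $G$. The coefficient of $G^m$ is the term of order $m$ and carries the subscript $m$. Statements about fields are meant order by order.

\subsection{Local series}
Let $z$ be the coordinate along the line of the sources and $\rho$ the distance from this line. Near a source we move the origin to the source and set
$$r=\sqrt{\rho^2+z^2},\qquad y=z/r,\qquad t=r^{-\ep}.$$
Hence $\dd t=-\ep t\,\dd r/r$, and the propagator is $r^{-n}=t/r$.

\begin{defn}
Let $\sL$ be the ring of series $\sum_{p\geq p_0}r^pf_p(y)$ with $p\in\mathbb{Z}$ and polynomials $f_p$. We call $p$ the degree. Let $\sS\subset\sL$ be the ring of power series in $z$ and $\rho^2$. A local series is a finite sum
$$f=\sum_{j\geq0}t^jf^{(j)},\qquad f^{(0)}\in\sS,\quad f^{(j)}\in\sL,$$
whose coefficients are Laurent series in $\ep$. It is finite if no negative power of $\ep$ occurs. In this case its limit $\bar f$ is obtained by setting $\ep=0$ with $t$ kept as an independent constant.
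\end{defn}

The Laplacian on axially symmetric functions in $D$ dimensions is $\Delta_D=\partial_z^2+\partial_\rho^2+(D-2)\rho^{-1}\partial_\rho$. For $D=d+2i$ and the Gegenbauer polynomials $C_\ell=C_\ell^{(D/2-1)}(y)$ we have
\begin{equation}\label{eigen}
\Delta_D\,t^jr^pC_\ell=(p-\ell-j\ep)\bigl(p+\ell+1+2i-(j-1)\ep\bigr)\,t^jr^{p-2}C_\ell.
\end{equation}
At $D=3$ the $C_\ell$ are the Legendre polynomials $P_\ell$.

A change of coordinates is a substitution $\rho\mapsto\rho(1+f)$, $z\mapsto z+g$ with local series $f,g=O(G)$, carried out by Taylor's formula. It is the exponential of a vector field which is tangent to the axis. We call it admissible if $f^{(1)}$ has degrees $\geq0$ and $g^{(0)},g^{(1)}$ have degrees $\geq1$. An admissible change preserves every lower bound $p\leq1$ for the degrees in the part $u^{(1)}$ of a local series $u$. It acts on $u^{(0)}$ by a formal diffeomorphism which fixes the origin.

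\begin{defn}
A one-form $\theta$ is normal if $\theta=f\dd y+(1-y^2)g\,\dd r$ with $f,g\in\sL[t]$. Its flux is
$$\fl\theta=\frac{\int_{-1}^1(1-y^2)^{\ep/2}f\,\dd y}{n\int_{-1}^1(1-y^2)^{\ep/2}\dd y}.$$
\end{defn}
The forms $\rho\,\dd\rho$ and $\rho^2\dd z$ are normal. Let $*_0$ be the flat Hodge star, $*_0\dd\rho=\dd z$. Then $\rho*_0\dd u$ is normal, and its flux is $t$ for $u=-t/r$.

\begin{lem}\label{fluxlem}
Let $\theta$ be normal and $\rho^\ep\theta$ closed. Then $\fl\theta=ct$ with a constant $c$. The constant vanishes if $\rho^\ep\theta=\dd(\rho^{2+\ep}u)$ with $u\in\sL[t]$. It does not change if $\rho^\ep\theta$ is pulled back by a change of coordinates.
\end{lem}
\begin{proof}
We have $\rho^\ep=t^{-1}(1-y^2)^{\ep/2}$. Integrating $\dd(\rho^\ep\theta)=0$ over $y$ shows that the derivative of $t^{-1}\fl\theta$ with respect to $r$ is zero. The monomial $t^{j-1}r^p$ has this property only for $j=1$, $p=0$. The second claim follows by integration over $y$. By Cartan's formula a change of coordinates adds an exact form of the kind in the second claim.
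\end{proof}

\subsection{The Poisson equation}
We attach a propagator to a diagram by solving a differential equation in the plane and fixing the solution by its behavior at the external vertices, as is done for graphical functions in \cite{Schnetz}.

\begin{defn}
Let $f(\rho,z)$ depend on $\ep$, be even in $\rho$, and be smooth away from the sources. Then $f\in\sF_{p,\nu}$ if for some $M$ the function $\ep^Mf$ is holomorphic on a disc around $\ep=0$ and has the following properties uniformly on this disc.
\begin{enumerate}
\item[(F1)] At every source it has an asymptotic expansion, which may be differentiated term by term, into a local series with holomorphic coefficients. The part $f^{(1)}$ has degrees $\geq p$.
\item[(F2)] Its derivatives of order $j\geq0$ are $O(r^{-\nu-j})$ at infinity.
\end{enumerate}
\end{defn}

\begin{prop}\label{poisson}
Let $i\in\{0,1,2\}$, $p>-1-2i$, and $0<\nu<1+2i$. Then $\Delta_{d+2i}:\sF_{p,\nu}\to\sF_{p-2,\nu+2}$ is bijective.
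\end{prop}
The proof is in appendix \ref{app}. There we also see that the inverse is the dimensionally regularized Poisson integral.

An axially symmetric tensor field is a polynomial in $\dd z$, $\rho\,\dd\rho$, and the flat metric $\delta_\perp$ of the transverse space. We say that it is in $\sF_{p,\nu}$ if the coefficient of every monomial with $i$ factors $\rho\,\dd\rho$ is in $\sF_{p-i,\nu+i}$. Products and contractions map $\sF_{p,\nu}\times\sF_{p',\nu'}$ to $\sF_{\min(p,p'),\nu+\nu'}$, and Cartesian derivatives map $\sF_{p,\nu}$ to $\sF_{p-1,\nu+1}$.

In terms of the coefficients all tensor operations depend rationally on $d$. This defines them for complex $d$, and identities which hold for all integers $d\geq3$ remain valid. The flat Laplacian $\Delta$ acts on the coefficient $f$ of a monomial with $i$ factors $\rho\,\dd\rho$ as $\Delta_{d+2i}$. For $i=2$ it also produces the term $2f\delta_\perp$. So on tensors of rank at most two proposition \ref{poisson} gives an inverse
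$$\Delta^{-1}:\sF_{-2,\nu+2}\to\sF_{0,\nu},\qquad0<\nu<1.$$

\subsection{The perturbation series}
We replace $|\Gamma|^2/2\lambda$ in (\ref{energy}) by $\gamma^{ij}(\partial_i\beta_j-\lambda\beta_i\beta_j/2)$ with an auxiliary one-form $\beta$ (compare \cite{Nak}). For $\lambda\neq0$ elimination of $\beta$ gives back (\ref{energy}), and for $\lambda=0$ it is the Lagrange multiplier. The field equations are
\begin{align}
R_{ij}&=\frac{n+1}n\,\partial_i\phi\cdot\partial_j\phi+\partial_{(i}\beta_{j)}-\frac\lambda2\beta_i\beta_j,\qquad\gamma_{ij}\Gamma^j=\lambda\beta_i,\label{einstein}\\
\partial_i(\sqrt\gamma\gamma^{ij}\partial_j\phi)&=-G\sum_AJ_A\,\Delta|x-p_A|^{-n}.\label{scalar}
\end{align}
We have absorbed into $G$ a holomorphic factor which is 1 at $d=3$. This has no effect on our results.

Write $\gamma=\delta+h$, $(\oB h)_j=\partial_ih_{ij}-\partial_jh_{ii}/2$, and $(\oD\beta)_{ij}=\partial_{(i}\beta_{j)}$, so that $\oB\oD=\Delta/2$. At order $m$ equation (\ref{einstein}) reads
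\begin{equation}\label{orderm}
-\tfrac12\Delta h_m+\oD(\oB h_m-\beta_m)=S,\qquad\oB h_m-\lambda\beta_m=S',
\end{equation}
where $S$ and $S'$ are sums of products of terms of lower orders. The Feynman rules are the recursion
\begin{gather}
\beta_m=-2\oB\Delta^{-1}S,\qquad h_m=-2\Delta^{-1}(S+\oD X),\qquad X=(1-\lambda)\beta_m-S',\nonumber\\
\phi_m=\dv Y_m,\qquad Y^i_m=\Delta^{-1}\bigl((\delta^{ij}-\sqrt\gamma\gamma^{ij})\partial_j\phi\bigr)_m\label{rules}
\end{gather}
for $m\geq2$. It starts with $h_1=0$, $\beta_1=0$, $\phi_1=-\sum_AJ_A|x-p_A|^{-n}$.

\begin{lem}\label{existlem}
The recursion defines $h\in\sF_{0,3/4}$, $\beta\in\sF_{-1,7/4}$, $\phi\in\sF_{-1,3/4}$ which solve (\ref{einstein}), (\ref{scalar}) away from the sources. Moreover $\beta=b\,\dd z$ for a function $b$.
\end{lem}
\begin{proof}
By induction $S\in\sF_{-2,11/4}$ and $S'\in\sF_{-1,7/4}$, and the argument of $\Delta^{-1}$ in $Y_m$ is in $\sF_{-2,5/2}$. This gives the stated spaces. Equation (\ref{scalar}) holds by construction.

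Let $E=\oB h_m-\lambda\beta_m-S'=X-2\oB\Delta^{-1}\oD X$. Then $\Delta E=0$. By (\ref{eigen}) a tensor term which is linear in $t$ and has degree $\geq-2$ has a unique preimage under $\Delta$ of degree $\geq0$. Hence $\Delta^{-1}$ commutes with $\oD$ on $tX^{(1)}$, and $E^{(1)}=0$. Proposition \ref{poisson} gives $E=0$, which implies both equations (\ref{orderm}).

Consider the $x^a$ and the $\beta_a$ as scalar functions, so that $\beta=\beta_a\dd x^a$. The contracted Bianchi identity for (\ref{einstein}) is
$$\bigl(\Delta_\gamma\beta_a-\lambda\dv_\gamma(\beta_a\beta)\bigr)\dd x^a+\bigl(\Delta_\gamma x^a+\lambda\gamma^{aj}\beta_j\bigr)\dd\beta_a=0.$$
The second bracket vanishes because $\Delta_\gamma x^a=-\Gamma^a$. We obtain the Ward identity (see also \cite{LZ})
\begin{equation}\label{ward}
\Delta_\gamma\beta_a=\lambda\dv_\gamma(\beta_a\beta).
\end{equation}
Write $\beta=b\,\dd z+f\rho\,\dd\rho$ with $f\in\sF_{-2,11/4}$. By (\ref{ward}) the lowest non-zero order of $f$ would be in the kernel of $\Delta_{d+2}$. This contradicts proposition \ref{poisson}.
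\end{proof}

In dimensional regularization the terms $t^jr^p$ with $j\geq1$ vanish at $r=0$. So the regularized derivative of the sum of diagrams $W$ with respect to $z_A$ is
\begin{equation}\label{force}
F_A=J_A\cdot\partial_z\phi^{(0)}(p_A)
\end{equation}
(compare \cite{LMWZ}). The diagrams of order $m$ are homogeneous of degree $-mn$ in the positions. Therefore
\begin{equation}\label{Wdef}
W_m=-\frac1{mn}\sum_Az_A(F_A)_m,
\end{equation}
which we take as the precise definition of the regularized energy.

\subsection{Reduction to the half-plane}
From now on we write $Z$ for the Cartesian coordinate along the axis. Let $h_\perp$ be the coefficient of $\delta_\perp$ in $h$. The orbits of the rotations about the axis are spheres whose radius in the metric $\gamma$ is $\rho\sqrt{1+h_\perp}$. We use this radius as a new coordinate and call it $\rho$ again. The change is admissible at all sources and preserves the spaces in lemma \ref{existlem}.

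Now $h_\perp=0$ and $\gamma=g+\rho^2\dd\Omega_n^2$ for a metric $g$ on the half-plane. With the Hodge star $*$ of $g$ we set
$$\tau=*\dd\rho,\qquad\ee^{-2k}=|\dd\rho|_g^2,\qquad\hbox{so that}\quad g=\ee^{2k}(\dd\rho^2+\tau^2).$$
Because $g-\dd\rho^2$ is a quadratic form in $\dd Z$ and $\rho\,\dd\rho$, we have $\tau-\dd Z\in\sF_{0,3/4}$ and $k/\rho^2\in\sF_{-2,11/4}$. In particular $k$ vanishes on the axis. For $\dd u=D_1u\,\dd\rho+D_2u\,\tau$ we define
$$\kappa(u,v)=\rho\,(D_1uD_1v-D_2uD_2v)\,\dd\rho+\rho\,(D_1uD_2v+D_2uD_1v)\,\tau.$$
Near a source $\kappa(u,v)$ and $\rho*\dd u$ are normal.

\begin{prop}
The fields fulfill the equations
\begin{gather}
\dd\tau=\ep\,\frac{\ee^{2k}-1}\rho\,\dd\rho\wedge\tau,\label{R1}\\
n\Bigl(\dd k+\frac\ep2\,\frac{\ee^{2k}-1}\rho\,\dd\rho\Bigr)=\frac{n+1}{2n}\kappa(\phi,\phi)+\frac12\kappa(b,Z)-\frac\lambda4b^2\kappa(Z,Z),\label{R2}\\
\begin{gathered}
\dd(\rho^n*\dd\phi)=0,\qquad\dd\bigl(\rho^n*(\dd b-\lambda b^2\dd Z)\bigr)=0,\\
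\dd(\rho^n*\dd Z)=-\lambda\rho^nb\,\dd Z\wedge*\dd Z.
\end{gathered}\label{R3}
\end{gather}
At $p_A$ we have $\fl(\rho*\dd\phi)=tGJ_A$.
\end{prop}
\begin{proof}
Equations (\ref{R3}) are (\ref{scalar}), (\ref{ward}), and the axial component of the gauge condition. The right hand side of (\ref{einstein}) is
$$T=\frac{n+1}n\,\dd\phi^2+\dd b\,\dd Z-\frac\lambda2b^2\dd Z^2.$$
It has no components along the spheres. Let $H$ be the Hessian of $\rho$ with respect to $g$. The Ricci tensor of the warped product $\gamma$ is $(\ep(1-|\dd\rho|^2_g)-\rho\Delta_g\rho)\dd\Omega_n^2$ along the spheres. Hence $\rho\Delta_g\rho=\ep(1-\ee^{-2k})$, which is (\ref{R1}). Along the half-plane the Ricci tensor is $-nH/\rho$ plus a multiple of $g$. Differentiating $|\dd\rho|^2_g$ gives $H_{11}=-D_1k$ and $H_{12}=-D_2k$, while $H_{11}+H_{22}=\ep(\ee^{2k}-1)/\rho$. So the trace-free part of the equation is (\ref{R2}).

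By (\ref{rules}) the vector $\sqrt\gamma\gamma^{ij}\partial_j\phi$ is $G\partial_i\phi_1+\partial_j(\partial_iY^j-\partial_jY^i)$. In the original coordinates the second term contributes $\pm\dd(\rho^n(\partial_\rho Y^z-\partial_zY^\rho))$ to the closed form $\rho^n*\dd\phi$. The last claim follows from lemma \ref{fluxlem}.
\end{proof}

If $\tau=\dd z+\tau'$ in coordinates $\rho,z$ then $*\tau=-\dd\rho$ gives
\begin{equation}\label{star}
*\dd u=*_0\dd u+\partial_\rho u\,\tau'-\partial_zu\,{*_0\tau'}+O(\tau'^2).
\end{equation}

\section{Algebraic solutions in three dimensions}\label{three}
For $\ep=0$ and $\tau=\dd z$ the equations (\ref{R3}) live in flat $\RR^3$. The function $\phi$ is harmonic and
\begin{equation}\label{sigma}
\Delta b=\lambda\dv(b^2\nabla Z),\qquad\Delta Z=-\lambda b\,|\nabla Z|^2.
\end{equation}
Let $\Lambda$ be an integral domain which contains $\QQ$, the $z_A$, and the $(z_A-z_B)^{-1}$. With $s=\rho^2$ and $r_A=\sqrt{s+(z-z_A)^2}$ we define
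$$\sR=\Lambda[z,s,r_A^{\pm1}],\qquad\sR_0=\Lambda[z,(z-z_A)^{-1}].$$
The ring $\sR$ is stable under $\partial_z$ and $\partial_s$, and $\Delta=\partial_z^2+4\partial_ss\partial_s$. Expansion at $s=0$, $r_A=z-z_A$ embeds $\sR$ into $\sR_0[[s]]$. We call the constant term the axis value. An equation $\Delta u=f$ has exactly one solution in $\sR_0[[s]]$ with a given axis value.

\begin{lem}\label{alglem}
Let $b=\sum\lambda^jb^{[j]}$, $Z=\sum\lambda^jZ^{[j]}$ be the solution of (\ref{sigma}) in $\sR_0[[s,\lambda]]$ with given axis values in $\sR_0$. Then all $b^{[j]}$ and $Z^{[j]}$ are in $\sR$.
\end{lem}
\begin{proof}
We use the matrix of \cite{LMWZ} and Ward's factorization method \cite{Ward}. With a formal variable $\omega$ the series $c=\sum\omega^{2j+1}b^{[j]}$ and $X=\sum\omega^{2j+1}Z^{[j]}$ solve (\ref{sigma}) for $\lambda=1$. Put $\iota=\dd c-c^2\dd X$. We have
$$M=\begin{pmatrix}1+cX&2X+cX^2\\c&1+cX\end{pmatrix},\qquad
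\dd M\,M^{-1}=\begin{pmatrix}X\iota-c\,\dd X&2(1+cX)\dd X-X^2\iota\\\iota&c\,\dd X-X\iota\end{pmatrix}.$$
By (\ref{sigma}) all four entries are free of divergence. So $M=1+O(\omega)$ solves
\begin{equation}\label{chiral}
\partial_z(\partial_zM\,M^{-1})+4\partial_s(s\,\partial_sM\,M^{-1})=0,
\end{equation}
and it is the only such solution with its axis value $M_0(z)$. Because $c=M_{21}$ and $X=M_{12}/(1+M_{11})$, it suffices to construct a solution over $\sR$ with this axis value.

Let $w=z+\zeta-s/4\zeta$ and $\zeta_A^\pm=(z_A-z\pm r_A)/2$. Then $w-z_A=(\zeta-\zeta_A^+)(\zeta-\zeta_A^-)/\zeta$. We adjoin to $\sR$ the inverses of all $\zeta_A^-$ and $\zeta_A^+-\zeta_B^-$. The resulting ring $\sR'$ lies in $\sR[1/s]$ because
$$\zeta_A^+\zeta_A^-=-s/4,\quad\zeta_A^+-\zeta_A^-=r_A,\quad(\zeta_A^+-\zeta_B^+)(\zeta_A^+-\zeta_B^-)=(z_A-z_B)\zeta_A^+.$$
Over $\sR'$ we can separate the poles at $0,\zeta_A^+$ from the poles at $\infty,\zeta_A^-$ by partial fractions. Order by order in $\omega$ this gives matrices $H_\pm=1+O(\omega)$ with
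$$H_+M_0(w)=H_-.$$
Here $H_+=1+H'/\zeta+\ldots$ at infinity has poles only at $0,\zeta_A^+$, and $H_-$ has poles only at $\infty,\zeta_A^-$. Let $\widetilde M$ be the value of $H_-$ at $\zeta=0$. The axis value is defined on $\sR'$. There $w=z+\zeta$, so $H_+=1$ and $\widetilde M=M_0(z)$.

The vector fields $L=\partial_z+4\zeta\partial_s$ and $L=s\partial_s+\zeta\partial_\zeta-\zeta\partial_z$ annihilate $w$. For both we get $(LH_+)H_+^{-1}=(LH_-)H_-^{-1}$. The two sides have no common pole, so they are independent of $\zeta$. Comparing $\zeta=0$ with $\zeta=\infty$ gives
$$\partial_z\widetilde M\,\widetilde M^{-1}=4\partial_sH',\qquad s\,\partial_s\widetilde M\,\widetilde M^{-1}=-\partial_zH'.$$
Hence $\widetilde M$ solves (\ref{chiral}).

It remains to exclude poles at $s=0$. If the lower coefficients of $\widetilde M$ are in $\sR$ then by (\ref{chiral}) so is the Laplacian of the next one. For $f\in\sR$ we have $\Delta(s^{-j}f)\equiv4j^2s^{-j-1}f$ modulo $s^{-j}\sR$. If this is in $\sR$ and $j\geq1$ then $s$ divides $f$.
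\end{proof}

\begin{cor}\label{algcor}
Let $\lambda\in\Lambda$. Let $b=O(G)$ and $Z$ be series in $G$ over $\sR$ which solve (\ref{sigma}) modulo $G^m$. Then the equation of order $m$ for $b_m$ has a solution in $\sR$. For every such solution the equation for $Z_m$ has a solution in $\sR$. The same holds for $\sL$ with coefficients in $\Lambda$.
\end{cor}
\begin{proof}
The $b^{[j]}$, $Z^{[j]}$ are homogeneous polynomial expressions in the axis values, of degree at least $j$ in the axis value of $b$. So lemma \ref{alglem} extends to axis values which are series in $G$, and the sums over $j$ converge in $G$. Take the exact solution with the same axis values as $b,Z$. A harmonic element with axis value zero vanishes. By induction the exact solution therefore agrees with $b,Z$ as far as these fulfill the equations, and it supplies the next term.

For $N=1$, $z_1=0$ the polarizations of $b^{[j]}$, $Z^{[j]}$ map monomials $z^p$ to homogeneous elements of $\sR$, and degrees add. They hence extend to Laurent series in $z$, with values in $\sL$, and the same argument applies.
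\end{proof}

\section{The field near a source}\label{near}
In this section we work with the local series at one source $p_A$. We write $J=J_A$.

\subsection{Adapted coordinates}
For $\ep\neq0$ the form $\tau$ is not closed. The following coordinate replaces Weyl's coordinate.

\begin{lem}\label{adaptlem}
There is an admissible change from $Z-z_A$ to a coordinate $z$, with $\rho$ fixed, such that
\begin{equation}\label{adapted}
\tau=\dd z+\alpha\,r\dd r,\qquad\alpha|_{y=1}+\alpha|_{y=-1}=0
\end{equation}
for a local series $\alpha=O(G)$. Here $r,y,t$ refer to $\rho,z$. The part of the change which is independent of $t$ is obtained from $\tau^{(0)}$ by operations which do not involve $\ep$.
\end{lem}
\begin{proof}
Assume (\ref{adapted}) holds modulo $G^m$. Then $\tau_m=f\dd z+f'r\dd r$ for local series $f,f'$ whose parts linear in $t$ have degrees $\geq0$ and $\geq-1$. Let $g=\int_0^zf\dd z$ at fixed $r$. Then $\tau_m-\dd g=f''r\dd r$. The mean of the values of $f''$ at $y=\pm1$ is a series $\sum f_{jp}t^jr^p$, where $p\geq0$ is even for $j=0$, and $p\geq-1$ for $j=1$. Put
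$$g'=\sum\frac{f_{jp}\,t^jr^{p+2}}{p+2-j\ep}.$$
The change to $z+G^m(g+g')$ is admissible and gives (\ref{adapted}) modulo $G^{m+1}$.
\end{proof}

The change may have poles in $\ep$, and we will not need to exclude them. In adapted coordinates
\begin{equation}\label{degrees}
\phi^{(1)},\ b^{(1)},\ Z^{(1)},\ k^{(1)},\ \alpha^{(1)}\quad\hbox{have degrees at least}\quad-1,\ -1,\ 1,\ 0,\ -1.
\end{equation}
Equations (\ref{R3}) take the form $\Delta_du=\Sigma(u)$ for $u=\phi,b,Z$, where every term of $\Sigma(u)$ contains $\alpha$ or $\lambda b$. The Cartesian components of $\alpha^{(0)}r\dd r$ vanish at the origin. Therefore (\ref{degrees}) implies that
\begin{equation}\label{sources}
\Sigma(\phi)^{(1)},\ \Sigma(b)^{(1)},\ \Sigma(Z)^{(1)}\quad\hbox{have degrees at least}\quad-2,\ -2,\ -1.
\end{equation}

\begin{lem}\label{chargelem}
Up to terms of degree $\geq0$ we have $u^{(1)}=-q(u)/r$ with the charges
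\begin{equation}\label{charges}
q(\phi)=GJ,\qquad q(b)=-\frac{2(n+1)}n\,GF_A,\qquad q(Z)=0.
\end{equation}
\end{lem}
\begin{proof}
By (\ref{sources}) and (\ref{eigen}) the term of degree $-1$ in $u^{(1)}$ is a multiple of $1/r$. Only this term contributes to the coefficient of $tr^0$ in $\fl(\rho*\dd u)$. So $q(\phi)=GJ$, while $q(Z)=0$ by (\ref{degrees}).

After multiplication by $\rho^\ep\ee^{-2k}$ the left hand side of (\ref{R2}) is $\frac n2\dd(\rho^\ep(1-\ee^{-2k}))$. By lemma \ref{fluxlem} the product of $\ee^{-2k}$ with the right hand side has flux zero. Let $\phi',Z'$ be the $z$-derivatives of $\phi^{(0)},Z^{(0)}$ at the origin. The only terms which contribute to the coefficient of $tr^0$ pair a charge with one of these derivatives. For $\tau=\dd z$ we have $\kappa(u,z)=\rho*_0\dd u$. Hence
$$\frac{n+1}n\,GJ\cdot\phi'+\frac12q(b)Z'=0.$$
By (\ref{force}) and the chain rule $F_A=J\cdot\phi'/Z'$.
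\end{proof}

\subsection{Absence of poles}
\begin{defn}
The incident multipoles of $u=\phi,b,Z$ are the coefficients of $r^\ell C_\ell(y)$ in $u^{(0)}$, in adapted coordinates. The data at $p_A$ are the terms of positive order of the charges and of the incident multipoles.
\end{defn}

\begin{prop}\label{localprop}
Every coefficient of $\phi$, $b$, $Z$, $k/\rho^2$, and $\alpha/\ep$ is a universal polynomial in $\lambda$ and the data with coefficients in $\QQ[[\ep]]$. The terms of order $m$ which are divisible by $t$ involve only charges of order $\leq m$ and incident multipoles of order $<m$. If the data of $b$ are set to zero then these polynomials give $b=0$ and do not depend on $\lambda$.
\end{prop}
\begin{proof}
We select equations which determine the fields, and we solve them for indeterminate data. At order $m$ we proceed in three steps.

First we solve $\Delta_du_m=\Sigma(u)_m$ for $u=\phi,b$. The right hand side involves only lower orders. We divide term by term by the factor in (\ref{eigen}), with $i=0$. In the range allowed by (\ref{degrees}) this factor vanishes identically only for $j=0$, $p=\ell$ and for $j=1$, $p=-1$, $\ell=0$. In both cases the right hand side has no corresponding term, because $\Sigma(u)^{(0)}\in\sS$ and because of (\ref{sources}). The free coefficients are the data.

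In all other cases the factor is a unit of $\QQ[[\ep]]$ or $\ep$ times a unit. At $\ep=0$ we have $\alpha=0$ by induction, so the equations become $\Delta_3\phi=0$ and (\ref{sigma}). By corollary \ref{algcor} the limit of $\Sigma(u)_m$ is in $\Delta_3\sL[t]$. Hence the numerator vanishes at $\ep=0$ whenever the factor does, and no pole arises.

Next let $k=\rho^2\chi$ and let $\partial$ be the derivative with respect to $z$ at fixed $r$. We contract (\ref{R2}) with $\partial$ and apply $\partial$ to the result. This expresses
$$\partial\bigl(\partial(\rho^2\chi_m)-\ep z\chi_m\bigr)$$
in terms of $b_m$ and lower orders. The operator maps $z^p$ to $-(p+1)(p+2+\ep)z^p+p(p-1)r^2z^{p-2}$. It is therefore invertible over $\QQ[[\ep]]$ on $\sS$ and on $\sL$. Equation (\ref{R1}) is
$$\partial\alpha=-\ep\,(1+z\alpha)(\ee^{2k}-1)/\rho^2.$$
Together with (\ref{adapted}) it determines $\alpha_m$ as a multiple of $\ep$.

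Finally we solve for $Z_m$ as in the first step. Here $\Sigma(Z)_m$ involves $b_m$, $\alpha_m$, and lower orders.

All steps preserve (\ref{degrees}). The incident multipoles of order $m$ enter the terms of order $m$ only through the parts independent of $t$. The last claim holds because the equation for $b$ has the solution $b=0$ and because $\lambda$ occurs only in products with $b$.
\end{proof}

\subsection{A residue formula for the moments}
For the rest of this section we assume that $\lambda=0$ and that the data are finite. We will prove the second assumption in proposition \ref{finiteprop}. By proposition \ref{localprop} all fields have limits, and
\begin{equation}\label{tauprime}
\tau=\dd z+\ep\tau'+O(\ep^2),\qquad\dd\tau'=\frac{\ee^{2\bar k}-1}\rho\,\dd\rho\wedge\dd z,\qquad\dd\bar k=\kappa(\bar\phi,\bar\phi)+\tfrac12\kappa(\bar b,\bar Z).
\end{equation}
In all formulas for limits $t$ is a constant and $\kappa$ refers to $\tau=\dd z$. If $u$ is $b$, $Z$, or a component of $\phi$ then $\bar u$ is harmonic. So
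$$\bar u=u^\reg-\sum_{\ell\geq0}\sigma_\ell(\bar u)\,r^{-\ell-1}P_\ell(y)$$
with a harmonic $u^\reg\in\sS[t]$. At each order the moments $\sigma_\ell$ are polynomials in $t$. By lemma \ref{chargelem}
\begin{equation}\label{initial}
\sigma_\ell(\bar u)\equiv t\,q(u)\,\delta_{\ell,0}\mod t^2.
\end{equation}

For harmonic $u,v\in\sL$ the form $\kappa(u,v)$ is closed, because $\dd\kappa(u,u)=2\rho\,\partial_zu\,\Delta_3u\,\dd\rho\wedge\dd z$. Since it is normal, integration over $y$ gives a primitive in $\sL$ which is constant on $y=1$ and on $y=-1$. We denote by $K(u,v)$ the primitive for which the two constants add up to zero.

\begin{defn}
For $f=\sum r^pf_p(y)\in\sL$ let
$$\res(f\,\dd r\wedge\dd y)=\frac12\int_{-1}^1f_{-1}(y)\,\dd y.$$
\end{defn}
The residue of $\dd(f\dd y+g\,\dd r)$ vanishes if $g|_{y=1}=g|_{y=-1}$. By Cartan's formula the residue is hence invariant under changes of coordinates.

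\begin{thm}\label{momentthm}
With $v_\ell=r^\ell P_\ell(y)$ we have
\begin{equation}\label{moment}
(t\partial_t-1)\,\sigma_\ell(\bar u)=\res\left(K(\bar u,v_\ell)\,\frac{\ee^{2\bar k}-1}\rho\,\dd\rho\wedge\dd z\right).
\end{equation}
\end{thm}
\begin{proof}
We divide $\dd(\rho^n*\dd u)=0$ by $\ep\rho^\ep$ and take the limit. With (\ref{star}) and $\rho\,\dd\rho\wedge\dd z=r^2\dd r\wedge\dd y$ we get
$$\overline{\ep^{-1}\Delta_du}\;r^2\dd r\wedge\dd y+\dd\theta=0,\qquad\theta=\rho\,(\partial_\rho\bar u\,\tau'-\partial_z\bar u\,{*_0\tau'}).$$
The form $\theta$ is normal. We multiply by $v_\ell$ and take the residue.

Expand $u$ into terms $t^jr^pC_{\ell'}$. By the orthogonality of the Legendre polynomials only $p=-\ell-1$, $\ell'=\ell$ contributes to the first summand. For these terms the factor in (\ref{eigen}) is $(2\ell+1)(j-1)\ep+O(\ep^2)$. The mean of $P_\ell^2$ is $1/(2\ell+1)$. So the first summand gives $-(t\partial_t-1)\sigma_\ell(\bar u)$.

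Comparing components shows that $\dd v_\ell\wedge\theta=\kappa(\bar u,v_\ell)\wedge\tau'$. With $K=K(\bar u,v_\ell)$ the second summand gives
$$\res(v_\ell\,\dd\theta)=-\res(\dd K\wedge\tau')=\res(K\dd\tau')-\res\dd(K\tau').$$
By (\ref{adapted}) the form $\tau'$ is a multiple of $\dd r$ whose coefficient takes opposite values at $y=\pm1$. The same is true for $K$. Hence the last residue vanishes, and (\ref{tauprime}) gives the result.
\end{proof}

\subsection{The rod}
Let $a=tG|J|$. For $v\in\sS$ let $\langle v\rangle=\frac12\int_{-1}^1v|_{\rho=0,\,z=as}\,\dd s$ be the mean over a rod of length $2a$. The potential of this rod is
\begin{equation}\label{Udef}
U=\frac12\int_{-1}^1\frac{\dd s}{\sqrt{\rho^2+(z-as)^2}}=\sum_{\ell\ \mathrm{even}}\frac{a^\ell}{\ell+1}\,r^{-\ell-1}P_\ell(y).
\end{equation}
We introduce prolate spheroidal coordinates $\xi=r+O(G^2)$, $\eta=y+O(G^2)$ by
$$\rho^2=(\xi^2-a^2)(1-\eta^2),\qquad z=\xi\eta.$$
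Residues can be calculated with $\xi,\eta$ in place of $r,y$. Let $\sP$ be the ring of series which contain no negative power of $\xi$ when they are written in $\xi,\eta$. It contains $\sS$. Because $a=O(G)$, its elements can be evaluated at $\xi=\pm a$.

We have $\dd U=-\dd\xi/(\xi^2-a^2)$ and
\begin{gather*}
\kappa(u,v)=\rho\,(\partial_\rho u\,\dd v+\partial_\rho v\,\dd u-\nabla u\cdot\nabla v\,\dd\rho),\\
\nabla u\cdot\nabla v=\frac{(\xi^2-a^2)\partial_\xi u\,\partial_\xi v+(1-\eta^2)\partial_\eta u\,\partial_\eta v}{\xi^2-a^2\eta^2}.
\end{gather*}
Substitution gives the identities
\begin{gather}
\kappa(U,v)=-(1-\eta^2)\frac{\partial_\rho v}\rho\,\dd\xi-\partial_zv\,\dd\eta,\label{I1}\\
a^2\kappa(U,U)=\dd k_{\mathrm{rod}},\qquad k_{\mathrm{rod}}=\frac12\ln\frac{\xi^2-a^2}{\xi^2-a^2\eta^2},\label{I2}\\
\frac{\dd\rho\wedge\dd z}\rho=\frac{\ee^{-2k_{\mathrm{rod}}}}{1-\eta^2}\,\dd\xi\wedge\dd\eta=\Bigl(\frac1{1-\eta^2}+\frac{a^2}{\xi^2-a^2}\Bigr)\dd\xi\wedge\dd\eta.\label{I3}
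\end{gather}

\begin{lem}\label{rodlem}
Let $u^\reg\in\sS[t]$ be harmonic and let $q$ be independent of $t$. Let $P\in\sP$, $P=O(G)$, vanish at $\eta=\pm1$. Then $\bar u=u^\reg-tqU$ and $\bar k=k_{\mathrm{rod}}+P$ fulfill (\ref{moment}).
\end{lem}
\begin{proof}
By (\ref{I3})
$$\frac{\ee^{2\bar k}-1}\rho\,\dd\rho\wedge\dd z=\Bigl(\frac{\ee^{2P}-1}{1-\eta^2}-\frac{a^2}{\xi^2-a^2}\Bigr)\dd\xi\wedge\dd\eta.$$
The first fraction is in $\sP$, and by (\ref{I1}) so is $K=K(\bar u,v_\ell)$. Their product has no residue. The right hand side of (\ref{moment}) is therefore
\begin{equation}\label{rodres}
-\frac a4\int_{-1}^1\bigl(K|_{\xi=a}-K|_{\xi=-a}\bigr)\dd\eta.
\end{equation}
The part $K(u^\reg,v_\ell)$ is in $\rho^2\sS[t]$ and vanishes at $\xi=\pm a$. On the axis $v_\ell=z^\ell$, so (\ref{I1}) gives $\partial_\eta K=tq\ell(\pm a\eta)^{\ell-1}$ at $\xi=\pm a$. By the normalization of $K$ we have $\int K\dd\eta=-\int\eta\,\partial_\eta K\,\dd\eta$. Hence (\ref{rodres}) is $tq\ell a^\ell/(\ell+1)$ for even $\ell$ and zero for odd $\ell$. By (\ref{Udef}), and because $a$ is linear in $t$, the left hand side of (\ref{moment}) has the same value.
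\end{proof}

\begin{thm}\label{localrod}
For $u=\phi,b,Z$ we have $\bar u=u^\reg-t\,q(u)\,U$, with the charges taken at $\ep=0$. Moreover
\begin{equation}\label{means}
\langle\bar Z\rangle=z_A,\qquad\bar F_A\,\langle\partial_z\bar Z\rangle=J\cdot\langle\partial_z\phi^\reg\rangle.
\end{equation}
\end{thm}
\begin{proof}
Let $P=\bar k-k_{\mathrm{rod}}$. It vanishes at $\eta=\pm1$ because $k$ vanishes on the axis. Assume the first claim holds modulo $G^m$. By (\ref{tauprime}), (\ref{I2}), and $q(Z)=0$ we have modulo $G^m$
\begin{equation}\label{dP}
\dd P\equiv-2tGJ\cdot\kappa(U,\phi^\reg)-\tfrac12tq(b)\kappa(U,Z^\reg)+\kappa(\phi^\reg,\phi^\reg)+\tfrac12\kappa(b^\reg,Z^\reg).
\end{equation}
So by (\ref{I1}) the terms of $P$ of order $<m$ are in $\sP$.

For $u=\phi,b$ both $\bar u$ and $\bar k$ are $O(G)$. The right hand side of (\ref{moment}) modulo $G^{m+1}$ hence depends only on $\bar u$ and $\bar k$ modulo $G^m$. By theorem \ref{momentthm} and lemma \ref{rodlem} the difference between the moments of $\bar u$ and of $-tq(u)U$ is annihilated by $t\partial_t-1$ modulo $G^{m+1}$. By (\ref{initial}) the difference is divisible by $t^2$, so it vanishes modulo $G^{m+1}$.

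Because $\bar b=O(G)$, equation (\ref{dP}) now holds modulo $G^{m+1}$. The same argument applies to $u=Z$ and completes the induction.

By (\ref{R3}) the form $\rho^n(Z*\dd\phi-\phi*\dd Z)$ is closed. By lemma \ref{fluxlem} its flux is a constant times $t$. If $\bar Z=\sum Z_\ell v_\ell$ then Green's formula gives the limit $\sum_\ell\sigma_\ell(\bar\phi)Z_\ell=tGJ\langle\bar Z\rangle$ for this flux. So $\langle\bar Z\rangle$ is independent of $t$. Its value at $t=0$ is $z_A$.

Finally we integrate (\ref{dP}) over $-1\leq\eta\leq1$ at $\xi=a$. The left hand side and the last two terms give zero. With (\ref{I1}) we obtain $4GJ\cdot\langle\partial_z\phi^\reg\rangle+q(b)\langle\partial_z\bar Z\rangle=0$. The second equation in (\ref{means}) follows from (\ref{charges}).
\end{proof}

\begin{remark}
A rod in a regular harmonic field is the Weyl form of a distorted black hole \cite{GH}. Theorem \ref{localrod} shows that the regularized point source acquires exactly the moments of the rod, however nonlinear the axially symmetric tide is. One should not expect this without axial symmetry: Bucciotti \cite{Buc} reports non-zero cubic Love numbers for a tide which is not axially symmetric.
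\end{remark}

\section{The potential}\label{potential}
\subsection{Finiteness}
We return to arbitrary $\lambda$.

\begin{prop}\label{finiteprop}
The data at all sources are finite. In the coordinates $\rho,Z$ the fields $\phi,b,\tau,k$ are holomorphic at $\ep=0$.
\end{prop}
\begin{proof}
Assume both claims hold for all orders $<m$. By (\ref{charges}) the charges of order $m$ are finite. By proposition \ref{localprop} the terms of order $m$ which are divisible by $t$ are finite in adapted coordinates. The same is then true in the coordinates $\rho,Z$, because the change back only adds $-\dd Z_m$ to $\tau_m$ and products of terms of lower orders.

Suppose that $\phi_m,b_m,\tau_m,k_m$ have a pole at $\ep=0$. Let $\hat\phi,\hat b,\hat\tau,\hat k$ be the coefficients of the most negative power of $\ep$ which occurs in any of them. By Cauchy's formula these coefficients decay at infinity, and their expansions at the sources can be calculated term by term. Only the parts independent of $t$ contribute, so they are bounded near the sources. From (\ref{R1})--(\ref{R3}) and (\ref{star}) we obtain in flat $\RR^3$
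$$\Delta\hat\phi=\Delta\hat b=0,\qquad\dd\hat\tau=0,\qquad\dv\hat\tau=\lambda\hat b,\qquad\dd\hat k=\tfrac12\rho*_0\dd\hat b.$$
By Liouville's theorem $\hat\phi=\hat b=0$. The Cartesian components of $\hat\tau$ are now harmonic, so $\hat\tau=0$. The function $\hat k$ is constant and hence zero. This is a contradiction.

So the fields of order $m$ have no pole. The same follows for the parts of their expansions which are independent of $t$. By the last statement of lemma \ref{adaptlem} the incident multipoles of order $m$ are finite.
\end{proof}

By (\ref{force}) and (\ref{Wdef}) the energy $W$ has no pole at $d=3$. From now on $\ep=0$. The form $\tau$ is closed on the simply connected complement of the sources in $\RR^3$. So $\tau=\dd z$ for a function $z=Z+O(G)$, and $z-Z=O(r^{1/4})$ at infinity. The limit of the adapted coordinate at $p_A$, taken at $t=1$, has the same differential. It therefore equals $z-c_A$ for a constant $c_A=z_A+O(G)$. We fix the additive constant in $z$ by $c_1=z_1$.

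As functions of $\rho,z$ the fields have the following properties.
\begin{enumerate}
\item[(M1)] The function $\phi$ is harmonic, and $b,Z$ solve (\ref{sigma}). At infinity $\phi$ and $b$ tend to zero and $Z-z=o(r)$.
\item[(M2)] Their expansions at $p_A$ are the limits $\bar\phi,\bar b,\bar Z$ of \S\ref{near} at $t=1$, with $z$ replaced by $z-c_A$.
\end{enumerate}

\subsection{Exact harmonic gauge}
\begin{proof}[Proof of theorem \ref{rodthm}]
For $\lambda=0$ the function $Z-z$ is harmonic. By (M2) and theorem \ref{localrod} it has no singularities, so by (M1) it is a constant $C$. The first equation in (\ref{means}) gives $c_A+C=z_A$. Hence $C=0$ and $c_A=z_A$.

Let $U_A$ be the potential (\ref{Udef}) of the rod with center $z_A$ and $a=G|J_A|$. The harmonic function $\phi+G\sum_AJ_AU_A$ has no singularities and tends to zero, so it vanishes. At $p_A$ and for $t=1$ we thus have $\phi^\reg=-G\sum_{B\neq A}J_BU_B$. The second equation in (\ref{means}) becomes
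$$F_A=-G\sum_{B\neq A}J_A\cdot J_B\,\langle\partial_zU_B\rangle,$$
where the mean is over the rod at $z_A$. This is the derivative of (\ref{rods}) with respect to $z_A$. The term of order $m$ in (\ref{rods}) is homogeneous of degree $-m$ in the positions. By (\ref{Wdef}) it equals $W_m$.
\end{proof}

\begin{proof}[Proof of corollary \ref{twobody}]
With $a_A=GJ_A/R$ we have
$$W=-\frac RG\,\sW,\qquad\sW=\frac14\int_{-a_1}^{a_1}\int_{-a_2}^{a_2}\frac{\dd s\,\dd s'}{1+s+s'}.$$
Let $\partial_A$ be the derivative with respect to $a_A$. Expression (\ref{legendre}) is stationary for $\mu_A=a_A\exp(\partial_A\sW)$, which is (\ref{mua}). Its value is $R/G$ times $\sum_A(a_A-\mu_A+a_A\partial_A\sW)-\sW$. Elementary integration gives (\ref{Vclosed}).

By stationarity $\mu_2\,\partial(GV/R)/\partial\mu_2=a_2-\mu_2$. Let $\operatorname{Res}$ be the residue of a formal Laurent two-form in $\mu_1,\mu_2$, or equivalently in $a_1,a_2$. Integration by parts gives
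$$qc_{pq}=\operatorname{Res}\frac{a_2\,\dd\ln\mu_1\wedge\dd\ln\mu_2}{\mu_1^p\mu_2^q}=\operatorname{Res}\frac{\dd a_2\wedge\dd\ln\mu_2}{p\,\mu_1^p\mu_2^q}=-\operatorname{Res}\frac{\partial_1\partial_2\sW\,\dd a_1\wedge\dd a_2}{p\,\mu_1^p\mu_2^q}.$$
Because $2\partial_1\partial_2\sW=(1-a_+^2)^{-1}+(1-a_-^2)^{-1}$, this is (\ref{cclosed}).
\end{proof}

\begin{ex}
We have
$$\sW=\sum_{p,q\ \mathrm{odd}}\frac{(p+q-2)!}{p!\,q!}\,a_1^pa_2^q.$$
For $q\leq3$ this is the result of \cite{LZ}. Formula (\ref{cclosed}) gives $c_{22}=-1$ and $c_{33}=-71/12$, in agreement with the self-force potentials there. The first coefficient beyond the second self-force order is $c_{44}=-44$, at six loops.
\end{ex}

\begin{ex}
By the inverse function theorem the series (\ref{cdef}) converges near the origin for $\lambda=0$. For equal masses we have $\mu=a\,((1+2a)/(1-2a))^{1/4}$ and $\mu\,\dd(GV/R)/\dd\mu=2(a-\mu)$. After a change of signs this is a Lagrange inversion with positive coefficients. The radius of convergence in $\mu$ is therefore the maximum of $a\,((1-2a)/(1+2a))^{1/4}$ on $0<a<1/2$, namely
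$$\tfrac18(\sqrt{17}-1)(\sqrt{17}-4)^{1/4}=0.2312\ldots.$$
\end{ex}

\subsection{Rationality}
\begin{proof}[Proof of theorem \ref{ratthm}]
Let $\Lambda$ be the ring of polynomials in the theorem, considered as functions of the parameters. We prove by induction over the order that the limits of the data and the $c_A$ are in $\Lambda$, and that $\phi,b,Z$ are in $\sR$. Because the order of the $z_A$ is fixed, the expansions of elements of $\sR$ at the sources and at infinity have coefficients in $\Lambda$.

Assume the claim for all orders $<m$. The polynomials in proposition \ref{localprop} and the data are finite. So the limit of the fields depends only on the limit of the data. With (\ref{charges}) we see that all terms of $\bar\phi_m,\bar b_m,\bar Z_m$ which are divisible by $t$ have coefficients in $\Lambda$. By (M2) the terms of negative degree in the expansions of $\phi_m,b_m,Z_m$ at the sources have coefficients in $\Lambda$.

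We treat $u=\phi,b,Z$ in this order. By corollary \ref{algcor} the equation for $u_m$ in (M1) has a solution $u'\in\sR$. The difference $u_m-u'$ is harmonic, and its principal parts are multipoles in $\sR$. We add them to $u'$. The remaining difference is entire and of polynomial growth, so it is a harmonic polynomial. Comparison of the expansion of $u'$ at infinity with (M1) determines this polynomial and shows that its coefficients are in $\Lambda$. The only exception is the constant term $C$ in the case $u=Z$.

By (M2) the parts of $\bar\phi_m,\bar b_m,\bar Z_m$ which are independent of $t$ now have coefficients in $\Lambda$, up to the summand $C+(c_A)_m$ in $\bar Z_m$. Because the change to adapted coordinates is admissible, $\bar Z^{(0)}_m$ vanishes at the origin. This determines $C+(c_A)_m\in\Lambda$. From $(c_1)_m=0$ we get $C\in\Lambda$ and $(c_A)_m\in\Lambda$, which completes the induction.

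It follows that the $F_A$ and $W$ have coefficients in $\Lambda$. The transformation (\ref{legendre}) preserves rationality.
\end{proof}

\begin{proof}[Proof of corollary \ref{balance}]
For $\lambda=0$ all $F_A$ vanish by the proof of theorem \ref{rodthm}. We prove by induction over the order that, at $\ep=0$, the fields and the data do not depend on $\lambda$, and that $b$ and its data vanish.

If this holds for all orders $<m$ then by (\ref{charges}) the charges of $b$ of order $m$ are those for $\lambda=0$, which are zero. By the last statement of proposition \ref{localprop} the terms of order $m$ which are divisible by $t$ do not depend on $\lambda$, and they vanish for $b$. So $b_m$ is harmonic without singularities, and $b_m=0$. The equations for $\phi_m$ and $Z_m$ now do not contain $\lambda$. As in the previous proof they determine the fields and the data of order $m$. Hence all $F_A$ vanish for every $\lambda$, and $W=0$ by (\ref{Wdef}).
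\end{proof}

\begin{appendix}
\section{Proof of proposition \ref{poisson}}\label{app}
Let $D=d+2i$. We shrink the disc of $\ep$ so that $\nu<\operatorname{Re}D-2$, and so that $|j\ep|\leq1/2$ for all powers $t^j$ which occur.

\subsection{Smooth functions}
Let $f$ be smooth at the sources. We consider $f$ as a function on $\RR^3$ with $z=x_1$ and $\rho^2=x_2^2+x_3^2$. For $x$ in the plane $x_3=0$ let $M_sf(x)$ be the mean of $f(x+se)$ over the unit vectors $e$ with $e_3>0$, with weight $e_3^{D-3}$. For integer $D$ this is the spherical mean in $\RR^D$, which fulfills Darboux's equation
\begin{equation}\label{darboux}
\Bigl(\partial_s^2+\frac{D-1}s\,\partial_s\Bigr)M_sf=\Delta_DM_sf=M_s\Delta_Df.
\end{equation}
If $f$ is a polynomial then all three expressions are rational in $D$. So (\ref{darboux}) holds for $\operatorname{Re}D>2$, and by approximation it holds for all smooth $f$. The Poisson integral in $D$ dimensions is
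$$\mathsf{G}f=-\frac1{D-2}\int_0^\infty s\,M_sf\,\dd s.$$
Up to a holomorphic factor it equals $\int_{x_3'>0}|x-x'|^{2-D}f(x')\,(x_3')^{D-3}\dd^3x'$.

Let $f$ fulfill (F2) with exponent $\nu+2$. Then $\mathsf{G}f$ is smooth, even in $\rho$, and has no further pole in $\ep$. For large $L=|x|$ we split $f$ by a smooth cutoff into parts supported in $|x'|\leq L/2$, in $L/3\leq|x'|\leq3L$, and in $|x'|\geq2L$. We let $j$ derivatives act on $f$ in the middle part and on the kernel in the other two. Because $0<\nu<\operatorname{Re}D-2$, each part contributes $O(L^{-\nu-j})$. So $\mathsf{G}f$ fulfills (F2) with exponent $\nu$.

Integration by parts in $s$ and (\ref{darboux}) give $\Delta_D\mathsf{G}f=f$. In the same way $\mathsf{G}\Delta_Du=u$ if $u$ is smooth and fulfills (F2) with exponent $\nu$.

\subsection{Singular terms}
Consider the factor in (\ref{eigen}) for $j\geq2$, or for $j=1$ and a degree greater than $-1-2i$. It has no zero in the disc, except possibly a simple zero at $\ep=0$. The $C_\ell$ are a basis of the polynomials in $y$ on the whole disc.

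Let $u\in\sF_{p,\nu}$ with $\Delta_Du=0$. Then all terms with $j\geq1$ in the expansions of $u$ vanish. So $u$ is smooth, and $u=\mathsf{G}\Delta_Du=0$.

Let $f\in\sF_{p-2,\nu+2}$. At every source we use (\ref{eigen}) to invert $\Delta_D$ on the terms of $f$ with $j\geq1$. This raises the order of the pole at $\ep=0$ by at most one. By Borel's lemma, with values in the bounded holomorphic functions on the disc, there is a $u'\in\sF_{p,\nu}$ with bounded support which has the resulting series as its expansions. The expansions of $f-\Delta_Du'$ are in $\sS$, so this function is smooth. Therefore
$$u=u'+\mathsf{G}(f-\Delta_Du')\in\sF_{p,\nu}$$
solves $\Delta_Du=f$. This proves the proposition.

To compare with the Feynman integral, remove spheres of radius $r$ around the sources from the Poisson integral of $f$. By Green's formula the result differs from $u$ by terms which tend to zero with $r$, and by integer powers of $r$ times $r^{-(j-1)\ep}$ with $j\geq2$. The latter are the terms which dimensional regularization sets to zero.
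\end{appendix}

\end{document}
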